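\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Chip-firing and block Hankel determinants]
{Chip-firing and periodic block Hankel determinants\\ with values in $\{-1,0,1\}$}
\author{Claude}
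\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1,\dots,a_d$ be integer polynomials whose pairwise differences are nonconstant, with leading coefficients $\pm1$. To each splitting $d=p+s$ we attach a $p\times s$ matrix of integer power series, defined by a quadratic matrix equation. We evaluate, up to sign, all the leading principal minors of its block Hankel matrix, and obtain three results.
\begin{enumerate}
\item Every minor equals $-1$, $0$ or $1$. A chip-firing game on a graph with $d$ vertices decides which minors vanish, and the Baker--Norine rank gives the coranks of the matrices.
\item The minors form a periodic sequence, whose period is controlled by the sandpile group of the graph.
\item For $p=1$ and $a_i=t^{n+i}$ the least period has order of magnitude $n^{d-1}$. When $d$ grows as well, it can exceed every power of the degrees involved.
\end{enumerate}
The model for this work is the case of the $q$-deformed metallic numbers, whose Hankel determinants take the same three values with a period quadratic in the degree.
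\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hankel determinants of a sequence $(f_i)_{i\ge0}$ are the numbers $\det(f_{r+c})_{r,c=0}^{j-1}$. For the Catalan and the Motzkin numbers they are all equal to $1$. As reported in \cite{OP25}, M.~Somos asked which sequences have Hankel determinants in $\{-1,0,1\}$.

A striking family of examples comes from the $q$-deformed real numbers of S.~Morier-Genoud and V.~Ovsienko \cite{MGO22}. Proving a conjecture of V.~Ovsienko and E.~Pedon \cite{OP25}, G.-N.~Han and E.~Pedon \cite{HP25} showed that the Hankel determinants of the $n$-th $q$-metallic number, and of its first $n+1$ shifts, lie in $\{-1,0,1\}$ and repeat up to sign after $2n(n+1)$ steps. They treated the next shift in \cite{HP26}.

One can manufacture periodic Hankel determinants at will by writing down a periodic Hankel continued fraction \cite{Han16}. The coefficients of the resulting quadratic equation then have, in general, a degree comparable to the period. What distinguishes the $q$-metallic numbers is that a short equation, with coefficients of degree at most $n+1$, produces a much longer period. For quadratic series, periods are related to torsion points on hyperelliptic Jacobians (see \cite{AR80} for genus one), and the classical families of large torsion \cite{Fly91,Lep92} are also of quadratic size. Two questions come to mind. Is there a structural reason that can force the values $-1,0,1$? And can the period grow faster?

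We answer both questions for block Hankel matrices. Let $p,s\ge1$, and let
\[
M=\sum_{h\ge0}M^{(h)}\,t^{-h-1}
\]
be a series in $q=1/t$ whose coefficients $M^{(h)}$ are $p\times s$ matrices. Form the infinite matrix
\[
H=\begin{pmatrix}
M^{(0)}&M^{(1)}&M^{(2)}&\cdots\\
M^{(1)}&M^{(2)}&M^{(3)}&\cdots\\
\vdots&\vdots&\vdots&
\end{pmatrix}.
\]
We write $H_j$ for its upper left $j\times j$ submatrix, and set $\De_j:=\det H_j$ and $\De_0:=1$. These determinants govern Hermite--Pad\'e approximation \cite{NS91}. The case $p=s=1$ is the classical one. When $p=1$, the first row of $H$ is a scalar sequence $g_0,g_1,\dots$, and
\begin{equation}\label{dilated}
\De_j=\det(g_{sr+c})_{r,c=0}^{j-1}.
\end{equation}
Borrowing an adjective from \cite{Han26}, we call these the \emph{dilated} Hankel determinants of $G(q):=\sum_{c\ge0}g_cq^c$.

Here are the series we study. Put $d:=p+s$ and let $\F$ be a field. Choose $\eps\in\F^*$ and $a_1,\dots,a_d\in\F[t]$ such that
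\begin{equation}\label{hyp}
m_{ik}:=\deg(a_i-a_k)\ge1\qquad\text{for all }i\ne k.
\end{equation}
We call these data \emph{unimodular} if $\F=\Q$, all $a_i$ lie in $\Z[t]$, and $\eps$ and the leading coefficients of the differences $a_i-a_k$ are all $\pm1$. Monic integer polynomials of distinct degrees, together with $\eps=\pm1$, are an example.

Let $A$ and $B$ be the lower bidiagonal matrices with diagonals $(a_1,\dots,a_p)$ and $(a_{p+1},\dots,a_d)$, and with all subdiagonal entries equal to $1$. Let $J$ and $J'$ be the matrices of sizes $s\times p$ and $p\times s$ whose only nonzero entry is a $1$ in the upper right corner. From now on, $M$ denotes the unique solution with $M=O(t^{-1})$ of
\begin{equation}\label{riccati}
AM-MB+MJM=\eps J'.
\end{equation}
For $p=s=1$, $a_1-a_2=1-t$ and $\eps=-1$, the $M^{(h)}$ are the Motzkin numbers. In general, the entries of $M$ are rational expressions in $t$ and the roots of
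\begin{equation}\label{abc}
(X-a_1)(X-a_2)\cdots(X-a_d)=\eps.
\end{equation}

Our results are stated in the language of chip-firing \cite{Dha90,BN07}. Consider the graph with vertices $1,\dots,d$ in which $i$ and $k$ are joined by $m_{ik}$ edges. Its Laplacian $\La$ is given by
\[
(\La x)_i=\sum_{k\ne i}m_{ik}(x_i-x_k).
\]
A \emph{configuration} is a vector $D\in\Z^d$, thought of as $D_i$ chips on the vertex $i$. We put $|D|:=\sum_iD_i$, we compare configurations coordinatewise, and we write $e_1,\dots,e_d$ for the unit vectors and $\one$ for their sum. Two configurations are \emph{equivalent} if their difference lies in $\La\Z^d$. A configuration is \emph{winnable} if it is equivalent to a nonnegative one. Let
\[
\kappa(D):=\min\bigl\{|E|:\ E\ge0\text{ and }D-E\text{ is not winnable}\bigr\}.
\]
Thus $\kappa(D)-1$ is the rank of M.~Baker and S.~Norine \cite{BN07}. The classes of configurations with $|D|=0$ form the \emph{sandpile group} $\cS$. By the matrix-tree theorem, it is finite and $d\,|\cS|$ is the product of the nonzero eigenvalues of $\La$.

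An ordering $\sigma(1),\dots,\sigma(d)$ of the vertices defines a configuration $\nu^\sigma$, which counts the edges from each vertex to the earlier ones:
\[
\nu^\sigma_{\sigma(k)}:=\sum_{l<k}m_{\sigma(k)\sigma(l)}.
\]
For the natural ordering we write $\nu$. Now start from $\nu-\one$ and move chips one at a time. The vertices $1,\dots,p$ take turns to give a chip, and the vertices $p+1,\dots,d$ take turns to receive it. After $j$ moves the configuration is
\begin{equation}\label{Dj}
D(j):=\nu-\one-\sum_{r=0}^{j-1}e_{i(r)}+\sum_{c=0}^{j-1}e_{k(c)},
\end{equation}
where $i(r):=1+(r\bmod p)$ and $k(c):=p+1+(c\bmod s)$.

\begin{mainthm}[Values]\label{thmA}
For unimodular data and all $j\ge0$,
\[
\De_j=\begin{cases}0&\text{if $D(j)$ is winnable,}\\ \pm1&\text{otherwise.}\end{cases}
\]
The second case occurs if and only if $D(j)$ is equivalent to $\nu^\sigma-\one$ for some ordering $\sigma$ with $\sigma(1)=1$.
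\end{mainthm}

The reason for these values is that the rank of $H_j$ is a combinatorial quantity. It depends on the degrees $m_{ik}$, but not on the coefficients of the $a_i$ or on the field.

\begin{mainthm}[Ranks]\label{thmB}
Over any field, and for any data satisfying \eqref{hyp},
\[
\dim\ker H_j=\kappa\bigl(D(j)\bigr)\qquad\text{for all }j\ge0.
\]
\end{mainthm}

Any $ps$ consecutive moves change the configuration by
\[
T:=(\underbrace{-s,\dots,-s}_{p},\underbrace{p,\dots,p}_{s}).
\]
Let $\omega$ be the order of $T$ in the sandpile group.

\begin{mainthm}[Periodicity]\label{thmC}
For unimodular data and all $j\ge0$,
\[
|\De_{j+ps\omega}|=|\De_j|\qquad\text{and}\qquad\De_{j+4ps\omega}=\De_j.
\]
\end{mainthm}

With square blocks, long periods can also be had cheaply, by taking direct sums of scalar series. We therefore state the last theorem for $p=1$, where this device is not available.

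\begin{mainthm}[Long periods]\label{thmD}
Let $d\ge2$ and $n\ge1$. Take $p=1$, $\eps=1$ and $a_i=t^{n+i}$ for $1\le i\le d$. Then $G\in\Z[[q]]$ is algebraic of degree exactly $d$ over $\Q(q)$. Its dilated Hankel determinants \eqref{dilated} form a periodic sequence with values in $\{-1,0,1\}$, whose least period $P$ satisfies
\[
\Bigl(\frac{n}{4d^3}\Bigr)^{d-1}\le P\le4\,(dn+d^2)^{d-1}.
\]
In particular, for $n=8d^3$ all the $a_i$ have degree at most $9d^3$, while $P\ge2^{d-1}$.
\end{mainthm}

\begin{ex}\label{ex1}
Take $p=1$, $s=2$, $\eps=1$ and $(a_1,a_2,a_3)=(0,t,t^2)$. The two entries of $M$ are
\begin{align*}
M_{11}&=q^3+q^7+q^8+2q^{11}+3q^{12}+2q^{13}+\cdots,\\
M_{12}&=-q^2-q^7-q^{11}-2q^{12}-2q^{15}-\cdots.
\end{align*}
Here $m_{12}=1$ and $m_{13}=m_{23}=2$. The map $D\mapsto6D_2+5D_3$ identifies $\cS$ with $\Z/8\Z$. The two orderings in Theorem~\ref{thmA} give $\nu^\sigma-\nu=(0,0,0)$ and $(0,2,-2)$, with images $0$ and $2$. The image of $D(j)-D(0)$ is $3h$ if $j=2h$, and $3h+6$ if $j=2h+1$. Hence
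\[
\De_j=\pm1\quad\text{if }j\equiv0,\,9,\,12,\,13\pmod{16},\qquad\De_j=0\quad\text{otherwise.}
\]
We will return to this example along the way.
\end{ex}

The proofs do not use continued fractions. They rest on two features of equation \eqref{abc}. First, each factor $X-a_i$ is a unit. This is the starting point of the work of N.~C.~Ankeny, R.~Brauer and S.~Chowla \cite{ABC56}, and of L.~Bernstein and H.~Hasse \cite{BH69}, on the analogous number fields. In our setting, multiplication by one of these units fires a vertex. Second, every ordering of the $a_i$ gives a Newton interpolation basis, and we show that these bases correspond to the maximal unwinnable configurations found in \cite{BN07}. Comparing linear systems on curves and on graphs is the subject of Baker's specialization lemma \cite{Bak08}, which gives an inequality in general. For \eqref{abc} we obtain an equality, in every characteristic (Proposition~\ref{compare}).

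Let us also state the limits of this work. It gives a mechanism for the values $-1,0,1$, but not the classification that Somos asked for. It does not produce superquadratic periods in the scalar case $p=s=1$, and it contains no analogue of the shifts or of the Gale--Robinson recurrence of \cite{HP25}. Finally, when the period is very long, most of its terms are zero (Remark~\ref{sparse}).

\medbreak\noindent\textbf{Organization of the paper.}
Section~\ref{sec-bg} constructs $M$ and recalls the one fact about chip-firing that we need. Section~\ref{sec-newton} compares the game with the algebra defined by \eqref{abc}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec-values}, Theorem~\ref{thmC} in Section~\ref{sec-period}, and Theorem~\ref{thmD} in Section~\ref{sec-long}.

\section{Background material}\label{sec-bg}

\subsection{The series $M$ and the roots of \eqref{abc}}\label{sec-series}

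For a nonzero $f\in\F(\!(t^{-1})\!)$, let $\deg f$ be the largest exponent of $t$ that occurs in $f$. We set $\deg0=-\infty$.

With the convention $M_{0,k}=M_{i,s+1}=0$, equation \eqref{riccati} reads
\[
M_{ik}=\frac{\eps J'_{ik}-M_{i-1,k}+M_{i,k+1}-M_{i1}M_{pk}}{a_i-a_{p+k}},
\qquad1\le i\le p,\quad1\le k\le s.
\]
By \eqref{hyp}, the right-hand side is a strict contraction on matrices with entries in $t^{-1}\F[[t^{-1}]]$. So $M$ exists and is unique.

For unimodular data, the iteration shows that $M$ has integer coefficients. Moreover, the data can be reduced modulo any prime $\ell$. The reduced data have $\eps\ne0$ and satisfy \eqref{hyp} with the same numbers $m_{ik}$. By uniqueness, their series is the reduction of $M$.

In the same way, the equation $\eta_i=\eps/\prod_{k\ne i}(a_i-a_k+\eta_i)$ has a solution $\eta_i=O(t^{-1})$. The series $F_i:=a_i+\eta_i$ are the $d$ distinct roots of \eqref{abc}. We have $\deg(F_i-a_k)=m_{ik}$ for $k\ne i$, and $\deg(F_i-a_i)=-\sum_{k\ne i}m_{ik}$. In other words,
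\begin{equation}\label{laplace}
\deg(F_i-a_k)=-\La_{ik}\qquad\text{for all }i,k.
\end{equation}

\subsection{Unwinnable configurations}

The next lemma is due to Baker and Norine \cite{BN07}, and its proof is D.~Dhar's burning procedure \cite{Dha90}. We include the argument, which is short because any two vertices of our graph are adjacent.

\begin{lem}\label{burn}
A configuration is unwinnable if and only if it is equivalent to some $D\le\nu^\sigma-\one$, where $\sigma$ is an ordering with $\sigma(1)=1$.
\end{lem}

\begin{proof}
Let $x\in\Z^d$, and let $i$ be the first vertex, in the ordering $\sigma$, at which $x$ is maximal. Then $(\La x)_i\ge\nu^\sigma_i$, so the $i$-th coordinate of $\nu^\sigma-\one-\La x$ is negative. Thus $\nu^\sigma-\one$ is unwinnable, and so is every smaller configuration.

Conversely, consider an unwinnable class. By subtracting a large multiple of $\La e_1$, we find a representative $D$ with $D_i\ge0$ for all $i\ne1$. Such representatives satisfy $D_1\le|D|$, so we can choose one with $D_1$ maximal. Since the class is unwinnable, $D_1\le-1$.

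Let $S$ be a nonempty subset of $\{2,\dots,d\}$. Subtracting $\La\sum_{i\in S}e_i$ from $D$ strictly increases all coordinates outside $S$, including the first. By maximality, some coordinate in $S$ must become negative. Hence there is $i\in S$ with
\[
D_i\le\sum_{k\notin S}m_{ik}-1.
\]
Put $\sigma(1)=1$, and choose each later vertex to be such an $i$, where $S$ is the set of vertices not yet chosen. Then $D\le\nu^\sigma-\one$.
\end{proof}

Every $|\nu^\sigma|$ is the number of edges of the graph, so $|D(j)|=|\nu^\sigma-\one|$ for all $j$ and $\sigma$. This gives:

\begin{cor}\label{classes}
The configuration $D(j)$ is unwinnable if and only if it is equivalent to one of the $(d-1)!$ configurations $\nu^\sigma-\one$ with $\sigma(1)=1$.
\end{cor}

\section{Units and Newton bases}\label{sec-newton}

Let
\[
\cO:=\F[t,X]\big/\bigl((X-a_1)\cdots(X-a_d)-\eps\bigr).
\]
This is a free $\F[t]$-module of rank $d$. An element $f\in\cO$ is represented by a polynomial of degree less than $d$ in $X$, so it is determined by its values $f(F_1),\dots,f(F_d)$. To a configuration $D$ we attach the $\F$-vector space
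\[
L(D):=\{f\in\cO:\ \deg f(F_i)\le D_i\text{ for all }i\}.
\]

The elements $X-a_k$ are units of $\cO$. For $x\in\Z^d$, put $w_x:=\prod_k(X-a_k)^{x_k}$. By \eqref{laplace},
\begin{equation}\label{fire}
\deg w_x(F_i)=-(\La x)_i,\qquad\text{hence}\qquad w_x\,L(D)=L(D-\La x).
\end{equation}

\subsection{Newton bases}

For an ordering $\sigma$, the elements
\[
u^\sigma_k:=\prod_{l<k}(X-a_{\sigma(l)}),\qquad1\le k\le d,
\]
form a basis of $\cO$ over $\F[t]$. For the natural ordering we write $u_k$.

\begin{lem}\label{newton}
The degree of $u^\sigma_k(F_{\sigma(i)})$ equals $\nu^\sigma_{\sigma(i)}$ if $i=k$, and is smaller if $i\ne k$. Consequently $L(\nu^\sigma-\one)=0$.
\end{lem}

\begin{proof}
After renumbering, we may assume that $\sigma$ is the natural ordering. If $i\ge k$, then $\deg u_k(F_i)=\sum_{l<k}m_{il}$. This equals $\nu_i$ for $i=k$, and by \eqref{hyp} it is smaller for $i>k$. If $i<k$, then
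\[
u_k(F_i)=\eps\prod_{l\ge k}(F_i-a_l)^{-1}
\]
has negative degree, whereas $\nu_i\ge0$.

Now let $f=\sum_kb_ku_k$ be nonzero, with $b_k\in\F[t]$, and choose $k$ with $\deg b_k$ maximal. In $f(F_k)$ the $k$-th term has larger degree than all the others. So $\deg f(F_k)=\deg b_k+\nu_k\ge\nu_k$, and $f\notin L(\nu-\one)$.
\end{proof}

The natural Newton basis also gives a formula for $M$. Let $U$ be the $d\times d$ matrix with entries $U_{ik}=u_k(F_i)$, and let $\gamma_i$ be the leading coefficient of $u_i(F_i)$. By Lemma~\ref{newton},
\begin{equation}\label{Phi}
\Phi:=\diag(\gamma_i^{-1}t^{-\nu_i})\,U=I+O(t^{-1}).
\end{equation}
Write the first $p$ rows of $U$ as $(U'\ \ U'')$ and those of $\Phi$ as $(\Phi'\ \ \Phi'')$, where $U'$ and $\Phi'$ are square. Both are invertible, by \eqref{Phi}.

\begin{lem}\label{MU}
We have $M=U'^{-1}U''$.
\end{lem}

\begin{proof}
Put $N:=U'^{-1}U''=\Phi'^{-1}\Phi''$. By \eqref{Phi}, $N=O(t^{-1})$. In $\cO$ we have $Xu_k=a_ku_k+u_{k+1}$ for $k<d$, and $Xu_d=a_du_d+\eps u_1$. Therefore
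\[
\diag(F_1,\dots,F_d)\,U=U\begin{pmatrix}A&\eps J'\\J&B\end{pmatrix}.
\]
Keep the first $p$ rows and multiply on the left by $U'^{-1}$. With $Y:=U'^{-1}\diag(F_1,\dots,F_p)U'$, this gives
\[
Y=A+NJ\qquad\text{and}\qquad YN=\eps J'+NB.
\]
So $N$ solves \eqref{riccati}, and $N=M$ by uniqueness.
\end{proof}

\subsection{Comparison with the game}

\begin{prop}\label{compare}
For every configuration $D$, we have $\dim_\F L(D)=\kappa(D)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{effective}
L(D)\ne0\iff D\text{ is winnable.}
\end{equation}
By \eqref{fire}, both conditions depend only on the class of $D$. If $D\ge0$, then $1\in L(D)$. If $D$ is unwinnable, Lemma~\ref{burn} lets us assume that $D\le\nu^\sigma-\one$, and then $L(D)=0$ by Lemma~\ref{newton}.

The subspace $L(D-e_i)$ of $L(D)$ is the kernel of one linear form, namely the coefficient of $t^{D_i}$ in $f(F_i)$. So removing a chip lowers the dimension by at most one. With \eqref{effective}, this gives $\dim L(D)\le\kappa(D)$.

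If $L(D)\ne0$, then $L(D-e_i)\ne L(D)$ for some $i$. Otherwise we would have $L(D)=L(D-\one)$, and multiplication by $t$ would map $L(D)$ into itself. This is impossible, since the degrees of the values of elements of $L(D)$ are bounded. We can thus reach the zero space by removing exactly $\dim L(D)$ chips, and \eqref{effective} gives $\kappa(D)\le\dim L(D)$.
\end{proof}

\begin{cor}\label{irred}
The polynomial $(X-a_1)\cdots(X-a_d)-\eps$ is irreducible over $\F(t)$.
\end{cor}

\begin{proof}
By Gauss's lemma, a proper factor would give a nonzero $f\in\cO$ with $f(F_i)=0$ for some $i$. Taking $D_i$ very negative, we would get $f\in L(D)$ for a configuration with $|D|<0$. Such a configuration is unwinnable, which contradicts \eqref{effective}.
\end{proof}

\section{Ranks and special values}\label{sec-values}

We now identify the kernel of $H_j$ with $L(D(j))$. Rows and columns of $H$ are numbered from $0$. For $r,c\ge0$, put
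\[
V(r,c):=L\Bigl(\nu-\one-\sum_{r'=0}^{r-1}e_{i(r')}+\sum_{c'=0}^{c-1}e_{k(c')}\Bigr).
\]
Thus $V(0,0)=0$ and $V(j,j)=L(D(j))$. Define linear forms on $\cO$ by
\begin{align*}
\alpha_r(f)&:=\gamma_i^{-1}\,\bigl[t^{\nu_i-1-\lfloor r/p\rfloor}\bigr]f(F_i),&&\text{where }i=i(r),\\
\beta_c(f)&:=\gamma_k^{-1}\,\bigl[t^{\nu_k+\lfloor c/s\rfloor}\bigr]f(F_k),&&\text{where }k=k(c).
\end{align*}
Here the brackets denote extraction of a coefficient. By construction,
\begin{equation}\label{flags}
V(r+1,c)=V(r,c)\cap\ker\alpha_r,\qquad V(r,c)=V(r,c+1)\cap\ker\beta_c.
\end{equation}

\begin{lem}\label{basis}
There are elements $f_c\in V(0,c+1)$, $c\ge0$, with $\beta_c(f_c)=1$ and with the following properties, for every $j$.
\begin{enumerate}
\item The family $f_0,\dots,f_{j-1}$ is a basis of $V(0,j)$.
\item The matrix $\bigl(\alpha_r(f_c)\bigr)_{r,c=0}^{j-1}$ equals $H_j$ multiplied on the left by a lower unitriangular matrix.
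\end{enumerate}
\end{lem}

\begin{proof}
Fix $c$, and let $h=\lfloor c/s\rfloor$ and $k=k(c)$. Write column number $k-p$ of the matrix $t^hM$ as $z+y$, where $z$ is a vector of polynomials and $y=O(t^{-1})$. Then $\deg z_i\le h-1$ for all $i$. The coefficients of $t^{-1},t^{-2},\dots$ in $y$, stacked in this order, form column $c$ of $H$. Define
\[
f_c:=t^hu_k-\sum_{i=1}^pz_iu_i.
\]

By Lemma~\ref{MU}, the vector of values $(f_c(F_i))_{i\le p}$ is $U'(z+y)-U'z=U'y$. Hence
\begin{equation}\label{rows}
\bigl(\gamma_i^{-1}t^{-\nu_i}f_c(F_i)\bigr)_{i\le p}=\Phi'y.
\end{equation}
In particular $\deg f_c(F_i)\le\nu_i-1$ for $i\le p$.

For $i>p$ and $i\ne k$, Lemma~\ref{newton} gives $\deg f_c(F_i)\le\nu_i-1+h$. It also shows that $f_c(F_k)$ has leading term $\gamma_kt^{\nu_k+h}$. During the first $c+1$ moves, each vertex $i>p$ receives at least $h$ chips, and the vertex $k$ receives $h+1$. So $f_c\in V(0,c+1)$ and $\beta_c(f_c)=1$. Assertion (1) follows by induction from \eqref{flags} and $V(0,0)=0$.

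Finally, the stacked coefficients of the left-hand side of \eqref{rows} are $\alpha_0(f_c),\alpha_1(f_c),\dots$. Since $\Phi'=I+O(t^{-1})$, multiplication by $\Phi'$ acts on stacked coefficients by a lower unitriangular matrix, which does not depend on $c$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{basis}, $\ker H_j$ is isomorphic to the common kernel of $\alpha_0,\dots,\alpha_{j-1}$ in $V(0,j)$. By \eqref{flags}, this is $V(j,j)=L(D(j))$. Proposition~\ref{compare} gives its dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $D(j)$ is winnable, then $\De_j=0$ by Theorem~\ref{thmB}. Suppose that $D(j)$ is unwinnable, and let $\ell$ be a prime. As explained in Section~\ref{sec-series}, reducing the data modulo $\ell$ changes neither the graph nor $D(j)$, and it replaces $H_j$ by its reduction. Theorem~\ref{thmB}, applied over $\Z/\ell\Z$, shows that $\ell$ does not divide $\De_j$. An integer with no prime factor is $\pm1$. The last assertion of the theorem is Corollary~\ref{classes}.
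\end{proof}

\begin{ex}
In Example~\ref{ex1} we have $D(8)=(-9,4,7)$. The unit $X^3$ has degrees $(-9,3,6)$ at the three roots, so it lies in $L(D(8))$. Expanding it in the Newton basis and evaluating at $F_1$, we get
\[
1+t^2M_{11}+(t+t^2)M_{12}=F_1^3=O(t^{-9}).
\]
This is a linear relation between three columns of $H_8$, and it explains why $\De_8=0$.
\end{ex}

\section{The periodicity property}\label{sec-period}

Put $Q:=ps\omega$. Choose $x\in\Z^d$ with $\omega T=-\La x$, and let $w:=w_x$. By \eqref{fire}, $w(F_i)$ has degree $-Q/p$ for $i\le p$, and degree $Q/s$ for $i>p$. Therefore
\begin{equation}\label{translate}
w\,V(r,c)=V(r+Q,c+Q).
\end{equation}
Let $\theta_i$ be the leading coefficient of $w(F_i)$, and set
\[
\chi(j):=\prod_{r=0}^{j-1}\frac{\theta_{i(r)}}{\theta_{k(r)}}.
\]
Since $Q$ is a multiple of both $p$ and $s$, we have $\chi(j+Q)=\chi(j)\chi(Q)$.

\begin{prop}\label{quasi}
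Over any field, $\De_{j+Q}=\chi(j)\,\De_Q\,\De_j$ for all $j\ge0$.
\end{prop}

\begin{proof}
Let $\delta$ be the determinant obtained by evaluating the forms $\alpha_0,\dots,\alpha_{Q+j-1}$ on the family
\[
f_0,\ \dots,\ f_{Q-1},\ wf_0,\ \dots,\ wf_{j-1}.
\]
We compute $\delta$ in two ways, using Lemma~\ref{basis} each time.

By \eqref{translate}, $wf_c$ lies in $V(Q,Q+c+1)\subset V(0,Q+c+1)$, and $\beta_{Q+c}(wf_c)=\theta_{k(c)}$. So $wf_c$ equals $\theta_{k(c)}f_{Q+c}$ plus a linear combination of $f_0,\dots,f_{Q+c-1}$. This gives
\[
\delta=\De_{Q+j}\prod_{c=0}^{j-1}\theta_{k(c)}.
\]

On the other hand, $\alpha_r(wf_c)=0$ for $r<Q$, so the matrix is block triangular. Its first diagonal block has determinant $\De_Q$. Multiplying the series $w(F_{i(r)})$ and $f_c(F_{i(r)})$, we see that $\alpha_{Q+r}(wf_c)$ equals $\theta_{i(r)}\alpha_r(f_c)$ plus a linear combination of the $\alpha_{r'}(f_c)$ with $0\le r'<r$. The coefficients of this combination do not depend on $c$. Hence
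\[
\delta=\De_Q\,\De_j\prod_{r=0}^{j-1}\theta_{i(r)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For unimodular data, every $F_i-a_k$ has leading coefficient $\pm1$. So $\theta_i=\pm1$ and $\chi(j)=\pm1$. The configuration $D(Q)$ is equivalent to $\nu-\one$, so $\De_Q=\pm1$ by Theorem~\ref{thmA}. Proposition~\ref{quasi} now gives $|\De_{j+Q}|=|\De_j|$. Applying it four times gives
\[
\De_{j+4Q}=\chi(j)^4\,\chi(Q)^6\,\De_Q^4\,\De_j=\De_j.\qedhere
\]
\end{proof}

\begin{ex}
In Example~\ref{ex1} we have $\omega=8$ and $Q=16$. The unit $w=X^6(X-t^2)$ has the required degrees $(-16,8,8)$.
\end{ex}

\begin{rem}\label{sparse}
For fixed $j$, the configurations $D(j+psh)=D(j)+hT$ with $0\le h<\omega$ are pairwise inequivalent. By Corollary~\ref{classes}, at most $(d-1)!$ of them are unwinnable. So any $ps\omega$ consecutive determinants include at most $ps\,(d-1)!$ nonzero ones.
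\end{rem}

\section{Long periods}\label{sec-long}

We begin with a lower bound that complements Theorem~\ref{thmC}.

\begin{lem}\label{lower}
Every period $P$ of the sequence $(\De_j)$ satisfies $P\ge\omega/(d-1)!$.
\end{lem}

\begin{proof}
For every $h\ge0$ we have $\De_{psPh}=\De_0=1$. By Theorem~\ref{thmB}, the configuration $D(0)+hPT$ is then unwinnable. By Corollary~\ref{classes}, the subgroup of $\cS$ generated by $PT$ has at most $(d-1)!$ elements. Its order is $\omega/\gcd(\omega,P)\ge\omega/P$.
\end{proof}

In the rest of this section the data are those of Theorem~\ref{thmD}. They are unimodular, with $s=d-1$ and $m_{ik}=n+\max(i,k)$. Theorems~\ref{thmA} and~\ref{thmC} give the values and the periodicity. It remains to estimate $P$ and to find the degree of $G$.

\subsection{The size of the period}

For $2\le k\le d$, put
\[
v_k:=e_1+\dots+e_{k-1}-(k-1)e_k.
\]
Computing $(\La v_k)_i$ for $i<k$, $i=k$ and $i>k$ shows that $\La v_k=\lambda_kv_k$, where
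\[
\lambda_k=k(n+k)+\sum_{l>k}(n+l)=dn+\binom{d+1}2+\binom k2.
\]
These are the $d-1$ nonzero eigenvalues of $\La$, and $dn\le\lambda_k\le dn+d^2$. Since $\omega\le|\cS|=\lambda_2\cdots\lambda_d/d$, Theorem~\ref{thmC} gives the upper bound
\[
P\le4(d-1)\omega\le4(dn+d^2)^{d-1}.
\]

For the lower bound, note that $T=\one-de_1$, so that $T\cdot v_k=-d$. Take the scalar product of the relation $\omega T=-\La x$ with $v_k$. Since $\La$ is symmetric, we get $d\omega=\lambda_k\,(x\cdot v_k)$. Hence $\mu:=\lcm(\lambda_2,\dots,\lambda_d)$ divides $d\omega$, and Lemma~\ref{lower} yields
\begin{equation}\label{Pmu}
P\ge\mu/d!.
\end{equation}

To estimate $\mu$ we use the partial fraction identity
\[
\frac1{\lambda_2\cdots\lambda_d}=\sum_{k=2}^d\frac1{\lambda_k\prod_{l\ne k}(\lambda_l-\lambda_k)},
\]
in which $l$ also ranges over $\{2,\dots,d\}$. We have $2(\lambda_l-\lambda_k)=(l-k)(l+k-1)$. For fixed $k$, the product of the numbers $|l-k|$ is $(k-2)!\,(d-k)!$, which divides $(d-2)!$. The numbers $l+k-1$ are distinct positive integers not exceeding $2d-2$, so their product divides $(2d-2)!$.

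The identity therefore shows that $\mu\,(d-2)!\,(2d-2)!/(\lambda_2\cdots\lambda_d)$ is an integer, and it is positive. With \eqref{Pmu}, this gives
\[
P\ge\frac{(dn)^{d-1}}{d!\,(d-2)!\,(2d-2)!}.
\]
Both $d!$ and $(d-2)!$ are at most $d^{d-1}$, and $(2d-2)!\le(4d^2)^{d-1}$. Thus $P\ge\bigl(n/(4d^3)\bigr)^{d-1}$.

\subsection{The degree of $G$}

Since $p=1$ and $u_1=1$, Lemma~\ref{MU} says that $M_{1k}=u_{k+1}(F_1)$. Substitute $t=q^{-s}$ everywhere, and put
\[
G_i:=\sum_{k=1}^sq^{k-1-s}\,u_{k+1}(F_i),\qquad1\le i\le d.
\]
Since $g_{sh+k-1}=M^{(h)}_{1k}$, we have $G=G_1$.

By Corollary~\ref{irred}, applied to the polynomials $a_i(t^s)$, the field $\Q(q,F_1)$ has degree $d$ over $\Q(q)$. Its $d$ embeddings send $G$ to $G_1,\dots,G_d$.

Let $i\ge2$. By Lemma~\ref{newton}, the term $k=i-1$ of $G_i$ has order $i-2-s-s\nu_i<-s\nu_i$ in $q$, and all the other terms have order at least $-s\nu_i$. So $G_i$ has a pole at $q=0$, whereas $G$ is a power series. Only the identity embedding fixes $G$, and therefore $G$ has degree $d$. This completes the proof of Theorem~\ref{thmD}.\qed

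\begin{thebibliography}{MGO22}

\bibitem[AR80]{AR80}
W.~W. Adams and M.~J. Razar, \emph{Multiples of points on elliptic curves and continued fractions}, Proc. London Math. Soc. \textbf{41} (1980), 481--498.

\bibitem[ABC56]{ABC56}
N.~C. Ankeny, R.~Brauer and S.~Chowla, \emph{A note on the class-numbers of algebraic number fields}, Amer. J. Math. \textbf{78} (1956), 51--61.

\bibitem[Bak08]{Bak08}
M.~Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem[BN07]{BN07}
M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem[BH69]{BH69}
L.~Bernstein and H.~Hasse, \emph{An explicit formula for the units of an algebraic number field of degree $n\ge2$}, Pacific J. Math. \textbf{30} (1969), 293--365.

\bibitem[Dha90]{Dha90}
D.~Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

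\bibitem[Fly91]{Fly91}
E.~V. Flynn, \emph{Sequences of rational torsions on abelian varieties}, Invent. Math. \textbf{106} (1991), 433--442.

\bibitem[Han16]{Han16}
G.-N. Han, \emph{Hankel continued fraction and its applications}, Adv. Math. \textbf{303} (2016), 295--321.

\bibitem[Han26]{Han26}
G.-N. Han, \emph{Dilated Hankel determinants}, arXiv:2607.08279.

\bibitem[HP25]{HP25}
G.-N. Han and E.~Pedon, \emph{Hankel continued fractions and Hankel determinants for $q$-deformed metallic numbers}, arXiv:2502.05993.

\bibitem[HP26]{HP26}
G.-N. Han and E.~Pedon, \emph{Hankel determinants for the $(n+2)$-shifted $q$-metallic numbers}, arXiv:2610.36132.

\bibitem[Lep92]{Lep92}
F.~Lepr\'evost, \emph{Torsion sur des familles de courbes de genre $g$}, Manuscripta Math. \textbf{75} (1992), 303--326.

\bibitem[MGO22]{MGO22}
S.~Morier-Genoud and V.~Ovsienko, \emph{On $q$-deformed real numbers}, Exp. Math. \textbf{31} (2022), 652--660.

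\bibitem[NS91]{NS91}
E.~M. Nikishin and V.~N. Sorokin, \emph{Rational approximations and orthogonality}, Transl. Math. Monogr. \textbf{92}, Amer. Math. Soc., 1991.

\bibitem[OP25]{OP25}
V.~Ovsienko and E.~Pedon, \emph{Continued fractions for $q$-deformed real numbers, $\{-1,0,1\}$-Hankel determinants, and Somos--Gale--Robinson sequences}, arXiv:2312.17009.

\end{thebibliography}

\end{document}
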